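\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\bfH}{\mathbb{H}}
\newcommand{\bfR}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\e}{\varepsilon}
\newcommand{\ol}{\overline}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Hypersurfaces with rough asymptotic boundary]
{Convex Hypersurfaces of Constant Curvature in Hyperbolic Space with Rough Asymptotic Boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study complete locally strictly convex hypersurfaces in $\bfH^{n+1}$ with $f(\kappa)=\sigma\in(0,1)$ which are asymptotic to the boundary of an arbitrary bounded domain. For every curvature function in the class of Guan and Spruck we prove a test for existence and a Wiener type test for nonexistence. Both are stated in terms of the caps of the convex hull, and they have the same critical order. We show that the Guan--Spruck theorem holds, with all its estimates, for $C^1$ domains and fails for some Lipschitz domains. We characterize the functions $f$ for which the domain may be arbitrary. For every $f$ in $\bfH^3$, and for Gauss curvature in $\bfH^4$, we characterize the domains over which the problem is solvable for all $\sigma$.
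\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

In this paper we ask which sets at infinity bound a convex hypersurface of constant curvature in hyperbolic space. We work in the half-space
\[
\bfH^{n+1}=\{(x,x_{n+1}):x\in\bfR^n,\ x_{n+1}>0\},\qquad
ds^2=\frac{|dx|^2+dx_{n+1}^2}{x_{n+1}^2},
\]
with $n\ge2$. Let $\Omega\subset\bfR^n$ be a bounded domain, with no regularity assumed, and let $\sigma\in(0,1)$. The problem is to find a complete locally strictly convex hypersurface $\Sigma$ whose hyperbolic principal curvatures and asymptotic boundary satisfy
\begin{equation}\label{eq1.1}
f(\kappa[\Sigma])=\sigma,\qquad \partial\Sigma=\partial\Omega\times\{0\}.
\end{equation}

Let $K_n^+$ be the open positive cone of $\bfR^n$. Throughout, $f\in C^\infty(K_n^+)\cap C^0(\ol{K_n^+})$ is a symmetric function such that
\begin{gather}
f_i=\partial f/\partial\lambda_i>0\ \text{ and $f$ is concave in }K_n^+,\label{eq1.2}\\
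f>0\ \text{ in }K_n^+,\qquad f=0\ \text{ on }\partial K_n^+,\label{eq1.3}\\
f(1,\dots,1)=1,\qquad f(t\lambda)=tf(\lambda)\ \text{ for }t>0.\label{eq1.4}
\end{gather}
The basic examples are the quotients $(H_n/H_l)^{1/(n-l)}$, $0\le l<n$, of normalized elementary symmetric polynomials. The case $l=0$ is that of Gauss curvature.

Guan, Spruck and Szapiel \cite{GSS} showed that a complete hypersurface with compact asymptotic boundary, locally strictly convex toward the unbounded side, is a vertical graph. So by a \emph{solution over $\Omega$} we mean a function $u\in C^\infty(\Omega)\cap C^0(\ol\Omega)$, positive in $\Omega$ and zero on $\partial\Omega$, whose graph $\Sigma$ has $\kappa\in K_n^+$ and $f(\kappa)=\sigma$ for the upward normal. Such a graph is closed in $\bfH^{n+1}$, hence complete. Our starting point is the following result.

\begin{theorem}[\cite{GS}, {\cite[Theorem 1.3]{GSX}}]\label{th1.1}
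If $\Omega$ is smooth, there is a solution over $\Omega$ for every $\sigma\in(0,1)$. It has bounded principal curvatures, $u^2\in C^{1,1}(\ol\Omega)$, and $\sqrt{1+|Du|^2}=1/\sigma$ on $\partial\Omega$.
\end{theorem}

Guan and Spruck \cite{GS} proved this under an additional growth condition on $f$, extending the work of Rosenberg and Spruck \cite{RS} on Gauss curvature. Guan, Spruck and Xiao \cite{GSX} removed the growth condition and obtained existence under a uniform exterior ball condition. Smith \cite{Smith} described the singularities of limits of solutions and proved existence when there is an exterior ball at each boundary point. Rougher boundaries have been treated for special $f$: see \cite{Labourie,RS} for Gauss curvature in $\bfH^3$, and \cite{GS} for $H_n/H_{n-1}$ on a class of Jordan domains. The nonconvex problem for $H_k$, studied recently in \cite{MY,Wang}, is not considered here.

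Solvability turns out to be governed by the hyperbolic convex hull $\cC$ of
\[
\Lambda=(\bfR^n\cup\{\infty\})\setminus\Omega .
\]
A \emph{support plane} is a totally geodesic hyperplane $P$ which meets $\cC$ and has $\cC$ on one side. Equivalently, $P$ is the hemisphere over a ball $B\subset\Omega$ such that $\partial B$ contains at least two points of $\partial\Omega$. A \emph{chart for $P$} is an isometry of $\bfH^{n+1}$ onto the Klein ball $\{y=(y',y_{n+1}):|y|<1\}$ in which $P=\{y_{n+1}=0\}$ and $\cC\subset\{y_{n+1}\ge0\}$. We measure a set $S\subset P$ by
\[
|S|_f=\sup\frac1{f(r_1^{-2},\dots,r_n^{-2})}.
\]
The supremum is over all charts for $P$ and all Euclidean ellipsoids in $S\cap\{|y'|\le\frac12\}$, with semi-axes $r_1,\dots,r_n>0$; it is zero if there are none. Write $d$ for hyperbolic distance. Let $S_t$ be the orthogonal projection to $P$ of the cap $\cC\cap\{d(\cdot,P)\le t\}$, let $S_t^*=P\cap\{d(\cdot,\cC)\le t\}$, and set
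\[
\omega_P(t)=|S_t|_f,\qquad \omega_P^*(t)=|S_t^*|_f .
\]
Then $\omega_P\le\omega_P^*$. For Lipschitz domains, and more generally under an exterior corkscrew condition, also $\omega_P^*(t)\le K\omega_P(Kt)$ for small $t$ (Lemma \ref{lem2.2}).

Our main result shows that the critical order of these functions is $t$.

\begin{theorem}\label{th1.2}
There are an absolute constant $C_0$ and a constant $c_n>0$, depending only on $n$, such that the following hold for every bounded domain $\Omega\subset\bfR^n$, every $f$ satisfying \eqref{eq1.2}--\eqref{eq1.4} and every $\sigma\in(0,1)$.

a. There is a solution over $\Omega$ if
\begin{equation}\label{eq1.5}
\sigma\sup_{0<t\le1/2}\frac{\omega_P(t)}t>C_0\quad\text{for every support plane }P.
\end{equation}

b. There is no solution over $\Omega$ if
\begin{equation}\label{eq1.6}
\sigma\int_0^1\frac{\omega^*_P(t)}{t}\,\frac{dt}t<c_n\quad\text{for some support plane }P.
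\end{equation}
\end{theorem}

The next theorem extends the existence results of \cite{GS,GSX,Smith} for general $f$.

\begin{theorem}\label{th1.3}
a. Suppose that at each $p\in\partial\Omega$, with at most one exception, either
\begin{equation}\label{eq1.7}
\liminf_{r\to0}\frac{|\Omega\cap B_r(p)|}{|B_r(p)|}\le\frac12,
\end{equation}
or $\bfR^n\setminus\Omega$ contains a truncated circular cone with vertex $p$ and half-angle greater than $\arccos\sigma$. Then there is a solution over $\Omega$.

b. If $\Omega$ is of class $C^1$, there is a solution for every $\sigma\in(0,1)$. Every solution has principal curvatures between two positive constants and satisfies $u\in C^1(\ol\Omega)$, $u^2\in C^2(\ol\Omega)$ and
\[
\sqrt{1+|Du|^2}\to\frac1\sigma,\qquad uD^2u\to0,\qquad\kappa_i\to\sigma\qquad\text{as }x\to\partial\Omega .
\]
\end{theorem}

Condition \eqref{eq1.7} holds wherever there is an exterior ball. One cannot pass from $C^1$ to Lipschitz domains. For $k>0$ let
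\[
\Omega_k=\{x\in\bfR^n:|x|^2<1+2k|\hat x|\},\qquad\hat x=(x_2,\dots,x_n).
\]
This is a starshaped Lipschitz domain, smooth except at $\pm e_1$, and it tends to the unit ball as $k\to0$. We call $\Omega$ \emph{$k$-pinched} if some M\"obius transformation maps $\Omega_k$ into $\Omega$ and $\pm e_1$ into $\partial\Omega$, and \emph{pinched} if this holds for some $k>0$. For $0<t\le1$ put
\[
\e(t)=\max\{s\in[0,1]:f(st,s/t,1/t,\dots,1/t)\le1\},
\]
where $1/t$ occurs $n-2$ times.

\begin{theorem}\label{th1.4}
There is a solution over every bounded domain for every $\sigma\in(0,1)$ if and only if
\begin{equation}\label{eq1.8}
\int_0^1\e(t)\,\frac{dt}t=\infty .
\end{equation}
If the integral is finite, there is $c=c(f)>0$ such that no $k$-pinched domain admits a solution with $\sigma\le c\min\{k,1\}$.
\end{theorem}

By Theorem \ref{th1.3}, $\Omega_k$ admits a solution when $\sigma>k/\sqrt{1+k^2}$, so the last bound has the correct order. For a class of $f$ which includes every $f$ when $n=2$, pinching is the only obstruction.

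\begin{theorem}\label{th1.5}
Suppose that $n=2$ or, more generally, that
\begin{equation}\label{eq1.9}
\lim_{t\to0}f(t,t,1/t,\dots,1/t)=0 .
\end{equation}
Then a bounded domain $\Omega$ admits a solution for every $\sigma\in(0,1)$ if and only if \eqref{eq1.8} holds or $\Omega$ is not pinched.
\end{theorem}

A plane domain is pinched exactly when it contains two discs whose boundary circles cross at two points of $\partial\Omega$.

\begin{example}\label{ex1.6}
Let $f=(H_n/H_l)^{1/m}$ with $m=n-l$. Then $f(\lambda)=H_m(\lambda_1^{-1},\dots,\lambda_n^{-1})^{-1/m}$ is comparable to the geometric mean of the $m$ smallest $\lambda_i$. Hence $\e(t)\asymp1$ for $m\le2$, and $\e(t)\asymp t^{(m-2)/2}$ for $m\ge3$. So the problem is always solvable precisely when $l\ge n-2$. Interior estimates for $l=n-2$ were left open in \cite{GS}. Condition \eqref{eq1.9} holds for $m\le3$, in particular for Gauss curvature in $\bfH^4$. In $\bfH^3$, condition \eqref{eq1.8} fails for $f=H_2^{\theta/2}H_1^{1-\theta}$, $0<\theta<1$, since $\e(t)\asymp t^{1-\theta}$.
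\end{example}

\begin{remark}
i. For $n\ge3$ and general $f$ we do not obtain a single necessary and sufficient condition on $\Omega$. Neither test in Theorem \ref{th1.2} is one; see Example \ref{ex5.2}.

ii. The obstruction is a geodesic along which a limit of solutions touches $\cC$. It is a global counterpart of the singular solutions of the Monge--Amp\`ere equation found by Pogorelov \cite{Pogorelov} and Caffarelli \cite{Caffarelli}; see \cite{BF} for a related example in Minkowski space. Comparing a cap with an ellipsoid is a standard device in that theory.
\end{remark}

Section \ref{sec2} collects formulas and barriers. In Section \ref{sec3} we prove an interior curvature estimate and describe limits of solutions; that section follows ideas of Sheng, Urbas and Wang \cite{SUW} and Smith \cite{Smith}. The existence statements are proved in Section \ref{sec4}. Section \ref{sec5} proves nonexistence by an iteration over scales, which requires no uniqueness theorem.

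\section{Formulas and barriers}\label{sec2}

In this section we record the facts about convex hypersurfaces that will be used later. For a positive definite matrix $A$ with eigenvalues $\lambda(A)$ let $F(A)=f(\lambda(A))$. The function $F$ is increasing, concave and orthogonally invariant.

Given a solution $u$, we extend it by zero to $\bfR^n$ and put
\[
v=u^2+|x|^2,\qquad X=\{(x,x_{n+1})\in\bfH^{n+1}:x_{n+1}\ge u(x)\}.
\]
With $\nu^{n+1}=(1+|Du|^2)^{-1/2}$, the fundamental forms of $\Sigma=\partial X$ are $g_{ij}=(\delta_{ij}+u_iu_j)/u^2$ and $h_{ij}=\nu^{n+1}v_{ij}/(2u^2)$. Therefore
\begin{equation}\label{eq2.1}
D^2v>0,\qquad F(D^2v)\ge2\sigma\qquad\text{in }\Omega .
\end{equation}

In the Klein ball the metric is
\[
\frac{|dy|^2}{1-|y|^2}+\frac{(y\cdot dy)^2}{(1-|y|^2)^2}.
\]
Convexity has its Euclidean meaning, Euclidean distance is at most $d$, and the orthogonal projection to $\{y_{n+1}=0\}$ is $y\mapsto y'$. If $|p|^2-p_0^2=1$, then $(p\cdot y-p_0)/\sqrt{1-|y|^2}$ is the hyperbolic sine of the signed distance to the plane $p\cdot y=p_0$.

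A hypersurface in the Klein ball with Euclidean unit normal $N$ and Euclidean second fundamental form $h^e$ has
\[
h=\frac{h^e}{\sqrt{(1-|y|^2)(1-(y\cdot N)^2)}}.
\]
So in $\{|y|\le\frac34\}$ the ordered hyperbolic and Euclidean principal curvatures of a convex hypersurface are comparable, with absolute constants. In particular, a graph $y_{n+1}=\phi(y')$ with $D^2\phi>0$ satisfies there
\begin{equation}\label{eq2.2}
C^{-1}(1+|D\phi|^2)^{-3/2}F(D^2\phi)\le f(\kappa)\le CF(D^2\phi),
\end{equation}
with $C$ absolute.

The next lemma uses the equidistant spheres as in \cite{GSS}.

\begin{lemma}\label{lem2.1}
Let $u$ be a solution over $\Omega$, let $B_R(z)\subset\bfR^n$ be a ball, and put $\varrho=R/\sqrt{1-\sigma^2}$.
\begin{enumerate}
\item[(i)] The function $v$ is convex on $\bfR^n$, the set $X$ is convex, and $\cC\subset X$.
\item[(ii)] If $B_R(z)\subset\Omega$, then $X$ misses the open Euclidean ball of radius $\varrho$ about $(z,-\sigma\varrho)$.
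\item[(iii)] If $B_R(z)\cap\Omega=\emptyset$, then $X$ contains the part in $\bfH^{n+1}$ of the closed Euclidean ball of radius $\varrho$ about $(z,\sigma\varrho)$.
\item[(iv)] On $X$ we have $\sinh d(\cdot,\cC)\le\sigma/\sqrt{1-\sigma^2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The continuous function $v$ is locally convex in $\Omega$. At any other point it is supported by the tangent plane of $|x|^2$. Hence it is convex. The map $(x,x_{n+1})\mapsto(x,|x|^2+x_{n+1}^2)$ straightens geodesics, so $X$ is convex. Its ideal boundary contains $\Lambda$, which gives (i).

The spheres in (ii) and (iii) have all principal curvatures equal to $\sigma$, for the outward and the inward normal respectively. For (ii), replace $\sigma$ by $\sigma'\in(\sigma,1)$ and $R$ by $R'<R$. For small $R'$ the ball lies below $\Sigma$. As $R'$ increases, a first contact with $\ol\Sigma$ would occur in $\bfH^{n+1}$ and would give $\kappa_i[\Sigma]\ge\sigma'$ for all $i$, which is impossible. Now let $R'\to R$ and $\sigma'\to\sigma$. The proof of (iii) is the same with $\sigma'<\sigma$, since a first contact from inside $X$ would give $\kappa_i[\Sigma]\le\sigma'$.

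A point outside $\cC$ is separated from $\cC$ by the support plane through its nearest point in $\cC$, orthogonal to the joining segment. This plane is the hemisphere over a ball in $\Omega$, and the sphere in (ii) is its equidistant at distance $\tanh^{-1}\sigma$. This proves (iv).
\end{proof}

\begin{lemma}\label{lem2.2}
Suppose there is $c>0$ such that $B_r(p)\setminus\Omega$ contains a ball of radius $cr$ for all $p\notin\Omega$ and $r>0$. Then there is $K=K(\Omega)$ such that $\omega_P^*(t)\le K\omega_P(Kt)$ for all support planes $P$ and all $t\le1/K$.
\end{lemma}

\begin{proof}
If $(x,s)\in\cC$, then $\ol{B_s(x)}\not\subset\Omega$. So $B_{2s}(x)\setminus\Omega$ contains a ball of radius $cs$, and $\cC$ contains the half-ball over it. Thus each point of $\cC$ lies at bounded distance from a hyperbolic ball of fixed radius in $\cC$.

Let $E\subset S_t^*\cap\{|y'|\le\frac12\}$ be an ellipsoid in some chart, with $t\le1$. In that chart $\cC$ contains a Euclidean ball $B_\rho(z)$ with $\rho=\rho(\Omega)$. If $\theta=t/\rho\le\frac12$, convexity gives $(1-\theta)E+\theta z\subset\cC$. The projection of this set is an ellipsoid in $S_{Kt}\cap\{|y'|\le\frac34\}$. Move its center $y_0'$ to the origin by a change of chart. This has the form $y_0'+\xi\mapsto A\xi/(1+a\cdot\xi)$ with $A$, $A^{-1}$ and $a$ bounded. The image therefore contains an ellipsoid in $\{|y'|\le\frac12\}$ with semi-axes comparable to those of $E$.
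\end{proof}

\section{Interior curvature estimates}\label{sec3}

In this section we show that a limit of solutions can fail to be a solution only by resting on a support plane. The estimate is a hyperbolic form of the one in \cite{SUW}, and the description of the limit is essentially Smith's \cite{Smith}. We include short proofs.

We need three formulas from \cite[Sections 2 and 4]{GS}. Put $z=\nu^{n+1}/u$ and $F^{ij}=\partial F/\partial a_{ij}$. At a point of $\Sigma$ take an orthonormal frame with $h_{ij}=\kappa_i\delta_{ij}$ and $\kappa_1=\kappa_{\max}$. Then
\begin{gather}
\nabla_iz=-\kappa_i\frac{\nabla_iu}{u^2},\qquad
F^{ij}\nabla_{ij}z=\frac\sigma u-z\sum f_i\kappa_i^2,\label{eq3.1}\\
F^{ii}h_{11ii}=-F^{ij,rs}h_{ij1}h_{rs1}+\sigma(1+\kappa_1^2)-\kappa_1\sum f_i-\kappa_1\sum f_i\kappa_i^2.\label{eq3.2}
\end{gather}
Concavity gives $f_i\ge f_1$. The inequality of Andrews \cite{Andrews} and Gerhardt \cite{Gerhardt}, together with the Codazzi equations and $\kappa_i>0$, gives
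\begin{equation}\label{eq3.3}
-F^{ij,rs}h_{ij1}h_{rs1}\ge2\sum_{\kappa_i<\kappa_1}\frac{f_i-f_1}{\kappa_1-\kappa_i}h_{11i}^2\ge\frac2{\kappa_1}\sum(f_i-f_1)h_{11i}^2 .
\end{equation}

\begin{proposition}\label{prop3.1}
Let $u_j$ be solutions over bounded domains, with the same $f$ and $\sigma$, which converge locally uniformly in $\bfR^n$ to $u$, and let $v=u^2+|x|^2$. Let $B$ be a ball with $u>0$ on $\ol B$, and let $L$ be an affine function with $L<v$ on $\partial B$. Then $u_j\to u$ smoothly on compact subsets of $B\cap\{v<L\}$. On this set the graph of $u$ has $\kappa\in K_n^+$ and $f(\kappa)=\sigma$.
\end{proposition}

\begin{proof}
We work on the graph of $u_j$ over $\ol B$ for large $j$, with constants independent of $j$. The functions $v_j$ are convex and locally bounded. So on $\ol B$ we have $u_j\ge c$, $|Du_j|\le C$ and $2b\le z\le C$ for some $b>0$.

Let $\eta=(L(x)-|x|^2-x_{n+1}^2)/x_{n+1}$. This function is linear in the hyperboloid model, so its Hessian in $\bfH^{n+1}$ is $\eta$ times the metric. On the graph, with unit normal $\mathbf n$, it follows that $\nabla^2\eta=\eta g+(\partial_{\mathbf n}\eta)h$. Hence
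\begin{equation}\label{eq3.4}
|\eta|+|\nabla\eta|\le C,\qquad F^{ii}\nabla_{ii}\eta\ge\eta\sum f_i-C .
\end{equation}

Since $\eta<0$ over $\partial B$, the function $\eta^2\kappa_{\max}/(z-b)$ attains its maximum on $\{\eta>0\}$. At a maximum point choose a frame as above and put
\[
\alpha_i=\frac{h_{11i}}{\kappa_1},\qquad\beta_i=\frac{\nabla_iz}{z-b},\qquad\gamma_i=\frac{\nabla_i\eta}\eta .
\]
Then $\alpha_i=\beta_i-2\gamma_i$, and \eqref{eq3.1}--\eqref{eq3.4} give
\begin{align*}
0&\ge\frac{F^{ii}h_{11ii}}{\kappa_1}+\frac{2F^{ii}\nabla_{ii}\eta}\eta-\frac{F^{ii}\nabla_{ii}z}{z-b}+\sum f_i(\beta_i^2-\alpha_i^2-2\gamma_i^2)\\
&\ge\sigma\kappa_1-\frac C\eta+\frac b{z-b}\sum f_i\kappa_i^2\\
&\qquad+\sum(f_i-f_1)(\alpha_i^2+\beta_i^2-2\gamma_i^2)+f_1\sum(4\beta_i\gamma_i-6\gamma_i^2).
\end{align*}
Now $2\gamma_i^2=\frac12(\alpha_i-\beta_i)^2\le\alpha_i^2+\beta_i^2$, while $|\beta_i|\le C\kappa_1$ and $|\gamma_i|\le C/\eta$. Therefore
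\[
0\ge\sigma\kappa_1-\frac C\eta+f_1\Big(c\kappa_1^2-\frac{C\kappa_1}\eta-\frac C{\eta^2}\Big).
\]
So $\eta\kappa_1\le C$ at the maximum point, and $\eta^2\kappa_{\max}\le C$ throughout $\{\eta>0\}$.

By \eqref{eq1.3}, the curvature vectors over a compact subset of $B\cap\{v<L\}$ stay in a compact subset of $K_n^+$. There $u_j$ is bounded in $C^2$, and its equation is concave and uniformly elliptic. The Evans--Krylov and Schauder estimates complete the proof.
\end{proof}

Now let $\Omega$ be any bounded domain. Exhaust it by an increasing sequence of smooth domains. Let $u_j$ be solutions over them, given by Theorem \ref{th1.1}, and let $v_j$ and $X_j$ be as in Section \ref{sec2}. By Lemma \ref{lem2.1}(i), $X_j\supset\cC$, so the $u_j$ are uniformly bounded. Since the $v_j$ are convex, we may pass to a subsequence so that $u_j\to u$ locally uniformly in $\bfR^n$. The limit is continuous and vanishes outside $\Omega$. It is positive in $\Omega$ by Lemma \ref{lem2.1}(ii). Put $v=u^2+|x|^2$.

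\begin{proposition}\label{prop3.2}
If $u$ is not a solution over $\Omega$, then both of the following hold.
\begin{enumerate}
\item[(i)] There is an affine function $L\le v$ which equals $v$ on a segment in $\Omega$.
\item[(ii)] There is a support plane $P$ such that each compact subset of the open half-space bounded by $P$ and disjoint from $\cC$ misses $X_j$ for all large $j$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $x_0\in\Omega$, let $L$ be an affine function supporting $v$ at $x_0$, and let $G=\{v=L\}$. This set is convex, and it is compact because $v\ge|x|^2$.

Suppose that $G$ has an extreme point $x_1\in\Omega$. Take a ball $B'\Subset\Omega$ centered at $x_1$. Since $x_1$ is not in the convex hull of $G\cap\partial B'$, there is an affine function $L_1$ which is positive at $x_1$ and negative on $G\cap\partial B'$. For small $\tau>0$ we have $L+\tau L_1<v$ on $\partial B'$. By Proposition \ref{prop3.1}, $u$ is smooth near $x_1$ and satisfies the equation there, with $D^2v>0$. Hence $G=\{x_1\}$ and $x_1=x_0$.

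If $u$ is not a solution, there is therefore an $x_0$ for which no extreme point of $G$ lies in $\Omega$. The set $B=\{L>|x|^2\}$ is a ball containing $x_0$, and $u^2\ge L-|x|^2$. So $B\subset\Omega$, and the graph of $u$ lies on or above the hemisphere $P$ over $B$. The set $G$ has at least two extreme points, and they lie in $\partial B\cap\partial\Omega$. The open chord between two of them gives (i), and $P$ satisfies (ii).
\end{proof}

We call a plane as in (ii) a \emph{blocking plane}.

\section{Existence and the asymptotic angle}\label{sec4}

In this section we prove the existence statements by excluding (i) or (ii) of Proposition \ref{prop3.2}. We keep the sequence $u_j$ constructed there. Theorem \ref{th1.2}a is an immediate consequence of the next lemma.

\begin{lemma}\label{lem4.1}
There is an absolute constant $C_0$ such that every blocking plane $P$ satisfies $\sigma\omega_P(t)\le C_0t$ for $0<t\le\frac12$.
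\end{lemma}

\begin{proof}
In a chart for $P$, let $E\subset S_t\cap\{|y'|\le\frac12\}$ be an ellipsoid with semi-axes $r_i$. Write $E=\{q\le1\}$, where $q$ is quadratic with minimum zero. Fix $j$ so large that $X_j$ misses $E\times\{-t\}$. Above each point of $E$ there is a point of $\cC\subset X_j$ with $0\le y_{n+1}\le t$. So the lower boundary of $X_j$ over $E$ is the graph of a convex function $\phi$ with $|\phi|\le t$. In the interior of $E$ this function is locally Lipschitz, and hence smooth, because $\partial X_j$ is smooth.

The function $\phi-3tq$ is at least $-t$ at the center of $E$, and its upper limit at $\partial E$ is at most $-2t$. It therefore has an interior maximum, where $D^2\phi\le3tD^2q$. By \eqref{eq2.2}, $\sigma\le6Ct\,f(r_1^{-2},\dots,r_n^{-2})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th1.3}]
a. Suppose that the hemisphere $P$ over a ball $B$ is a blocking plane. One of the two hypotheses holds at some $p\in\partial B\cap\partial\Omega$.

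Assume \eqref{eq1.7}. Apply a M\"obius transformation taking $B$ to $\{x_n<0\}$ and $p$ to $0$. It is conformal at $p$, so \eqref{eq1.7} is preserved. Hence there are $r_i\to0$ such that $\Lambda$ fills $B_{r_i}(0)\cap\{x_n>0\}$ up to measure $o(r_i^n)$. Dilate by $R_i/r_i$, where $R_i\to\infty$ slowly enough. Dilations preserve $P$, so we obtain charts for $P$ in which $\Lambda$ converges to the closed upper hemisphere in the Hausdorff metric. In these charts the convex set $\cC$ eventually contains any given compact subset of the open upper half-ball. Thus for each $t>0$ there is a chart in which $S_t\supset\{|y'|\le\frac12\}$. So $\omega_P(t)\ge\frac14$ for all $t$, contrary to Lemma \ref{lem4.1}.

Assume instead the cone condition. There are balls $B_R(z)$ disjoint from $\Omega$ with $z\to p$ and $\varrho=R/\sqrt{1-\sigma^2}=(1+c)|z-p|$, where $c>0$ is fixed. Let $e$ be the inner unit normal of $B$ at $p$. By Lemma \ref{lem2.1}(iii), every $X_j$ contains the point $(z+\varrho e,\sigma\varrho)$. Its displacement from $(p,0)$ has length $O(|z-p|)$ and has $e$-component at least $c|z-p|$. For $z$ near $p$ the point lies strictly inside the hemisphere $P$, which is again a contradiction.

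b. Existence follows from part a. Let $u$ be any solution and let $x_i\to p\in\partial\Omega$, with $x_i\in\Omega$. Let $p_i\in\partial\Omega$ be nearest to $x_i$, put $d_i=|x_i-p_i|$, and let $e$ be the inner unit normal at $p$. Then $(x_i-p_i)/d_i\to e$, and $U_i(x)=u(p_i+d_ix)/d_i$ is a solution over $(\Omega-p_i)/d_i$. Since $\Omega$ is $C^1$, these domains eventually contain any compact subset of $\{x\cdot e>0\}$ and miss any compact subset of $\{x\cdot e<0\}$. Applying Lemma \ref{lem2.1}(ii) and (iii) to large balls on the two sides, we find that
\[
U_i\to U=\frac{\sqrt{1-\sigma^2}}\sigma\,(x\cdot e)_+\quad\text{locally uniformly in }\bfR^n .
\]
The function $U^2+|x|^2$ is strictly convex, so by Proposition \ref{prop3.1} the convergence is smooth near $e$. Hence
\[
Du(x_i)\to\frac{\sqrt{1-\sigma^2}}\sigma\,e,\qquad(uD^2u)(x_i)\to0,\qquad\kappa(x_i)\to(\sigma,\dots,\sigma).
\]
So $Du$, $\kappa$ and $D^2(u^2)=2Du\otimes Du+2uD^2u$ extend continuously to $\ol\Omega$, and all the assertions follow.
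\end{proof}

\begin{proposition}\label{prop4.2}
If \eqref{eq1.8} holds, there is a solution over every bounded domain for every $\sigma\in(0,1)$.
\end{proposition}

\begin{proof}
Suppose that Proposition \ref{prop3.2}(i) holds. Take coordinates $x=(s,\hat x)$ centered at an interior point of the segment, with the segment on the $s$-axis. Fix a small $r>0$. For large $j$, the functions
\[
\varphi_j(x)=\frac{(v_j-L)(rx)}{2\sigma r^2}
\]
are smooth and convex on $\{|s|<3,\ |\hat x|<2\}$, and $F(D^2\varphi_j)\ge1$ by \eqref{eq2.1}. They converge uniformly to a convex function $\varphi\ge0$ with $\varphi(s,0)=0$. Since $F$ is concave, these properties survive averaging over the orthogonal transformations of $\hat x$. So we may assume that the functions depend only on $s$ and $\rho=|\hat x|$. Choose $M\ge1$, independent of $j$, with $0\le\partial_\rho\varphi_j\le M$ for $|s|\le1$ and $\rho\le1$.

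Put $T_j=\rho^{-1}\partial_s^2\varphi_j+\rho\,\partial_\rho^2\varphi_j$. A positive matrix is at most its trace times the identity, so the $(s,\rho)$ block of $D^2\varphi_j$ is at most $\operatorname{diag}(T_j\rho,T_j/\rho)$. The other eigenvalues are $\partial_\rho\varphi_j/\rho\le M/\rho$. With $t=\rho/M$ we obtain
\[
1\le f(MT_jt,MT_j/t,1/t,\dots,1/t),
\]
and hence $\e(\rho/M)\le MT_j$. Take $\chi\in C_0^\infty(-1,1)$ with $\chi\ge0$ and $\int\chi=1$. Multiply by $\chi(s)/\rho$, integrate, and let $j\to\infty$. For $0<\tau<1$ this gives
\begin{equation}\label{eq4.1}
\frac1M\int_\tau^1\e\Big(\frac\rho M\Big)\frac{d\rho}\rho\le M+\int_\tau^1\!\!\int\frac{\chi''\varphi}{\rho^2}\,ds\,d\rho\le M+\int|\chi'|\int_\tau^1\frac{|\varphi_s|}{\rho^2}\,d\rho\,ds .
\end{equation}

At a point of differentiability with $|s|<1$, the tangent plane of $\varphi$ is nonpositive at $(s\pm1,0)$. Therefore
\[
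|\varphi_s|\le\rho\varphi_\rho-\varphi=\rho^2\,\partial_\rho(\varphi/\rho)\quad\text{almost everywhere}.
\]
So the last inner integral in \eqref{eq4.1} is at most $\varphi(s,1)\le M$. Letting $\tau\to0$ contradicts \eqref{eq1.8}.
\end{proof}

\begin{proposition}\label{prop4.3}
If \eqref{eq1.9} holds and $\Omega$ is not pinched, there is a solution over $\Omega$ for every $\sigma\in(0,1)$.
\end{proposition}

\begin{proof}
We first claim that each $X_j$ contains a ball of radius $c(f,\sigma)>0$ about the center of any ideal triangle in $\cC$.

Take Klein coordinates $(\xi,\zeta)\in\bfR^2\times\bfR^{n-1}$ in which the triangle lies in $\{\zeta=0\}$ and is centered at the origin. Its inscribed disc has radius $\frac12$. By strict convexity, the open disc lies in the interior of $X_j$. For $|\xi|<\frac12$ let $R(\xi)$ be the largest $R\le\frac14$ such that $\{\xi\}\times\{|\zeta|\le R\}\subset X_j$. This function is positive and concave. Put $M=R(0)$, so that $R\ge M/2$ for $|\xi|\le\frac18$. By convexity, it suffices to bound $M$ from below.

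Suppose $M<\frac14$. Let $\phi=a-64M|\xi|^2$, where $a$ is the largest constant for which $\phi\le R$ on $\{|\xi|\le\frac14\}$. Then $a\le M$. At a contact point $\phi=R>0$, so $|\xi|<\frac18$ and $M/2\le\phi\le M$ there. Thus the convex body $\{|\zeta|\le\phi(\xi)\}\subset X_j$ touches $\partial X_j$ at a point where its Euclidean principal curvatures are at most $128M,128M,2/M,\dots,2/M$. Hence
\[
\sigma\le Cf(M,M,1/M,\dots,1/M),
\]
and the claim follows from \eqref{eq1.9}.

Now let $P$ be a support plane. Choose a chart for $P$ with $\pm e_1\in\Lambda$, and write $\hat y=(y_2,\dots,y_n)$. The stereographic projection
\begin{equation}\label{eq4.2}
x\mapsto y=\frac{(2x,|x|^2-1)}{|x|^2+1}
\end{equation}
fixes $\pm e_1$ and takes $\Omega_k$ onto $\{|y|=1,\ y_{n+1}<k|\hat y|\}$. Since $\Omega$ is not pinched, for every $k>0$ there is $y\in\Lambda$ with $0\le y_{n+1}<k|\hat y|$. Hyperbolic translations along the $y_1$-axis preserve $P$ and this inequality, so we may assume $y_1=0$. The ideal triangle with vertices $\pm e_1$ and $y$ then has center $y/2$, whose distance from $P$ tends to zero with $k$. By the claim, $P$ is not a blocking plane.
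\end{proof}

\section{Nonexistence}\label{sec5}

In this section we prove Theorem \ref{th1.2}b and complete the proofs of Theorems \ref{th1.4} and \ref{th1.5}.

Suppose that $u$ is a solution over $\Omega$, with $\Sigma=\partial X$ as before. Fix a support plane $P$ and a nonempty closed convex set $Y\subset\bfH^{n+1}$. Let $\ell$ be the hyperbolic sine of the signed distance to $P$, nonnegative on $\cC$, and let $\delta=\sinh d(\cdot,Y)$. Define the nondecreasing function
\[
\Phi(a)=\sup_X\,(a\delta-\ell),\qquad a\ge0 .
\]
The set $P\cap\cC\subset X$ contains a geodesic, which cannot lie in $\Sigma$. So $X\not\subset\{\ell\ge0\}$, that is,
\begin{equation}\label{eq5.1}
\Phi(0)>0 .
\end{equation}
We shall contradict \eqref{eq5.1} by decreasing $a$ in summable steps which drive $\Phi(a)$ to zero.

In a chart for $P$ we have $\sqrt{1-|y|^2}\,\ell=y_{n+1}$. We put $w=\sqrt{1-|y|^2}\,\delta$. By the distance formula of Section \ref{sec2}, $w$ is the pointwise maximum of $0$ and of those affine functions $p\cdot y-p_0$ with $|p|^2-p_0^2=1$ which are nonpositive on $Y$.

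\begin{lemma}\label{lem5.1}
Let $0<a\le\frac16$ and $0<t\le\frac1{30}$. Suppose that $b=a-\Phi(a)/t$ is positive, and put $m=\Phi(b)$. Then $0<m<at$, and there is a point $\mathbf x_1\in P$ with $d(\mathbf x_1,Y)\le2t$ which has the following property.

Take any chart for $P$ whose origin is within distance $2t$ of $\mathbf x_1$, and any smooth function $q(y')$ with $0\le q\le1$ on
\[
D=\{y'\in P:d(y',Y)\le3t,\ |y'|\le\tfrac12\}.
\]
Then the restriction of $bw-y_{n+1}+\frac m{20}q$ to $X$ has a local maximum at a point $\bar y$ with $|\bar y|\le\frac12$, $\bar y'\in D$ and $w(\bar y)\le t$.
\end{lemma}

\begin{proof}
We have $0<\Phi(0)\le m\le\Phi(a)=(a-b)t<at$. At a point of $X$ where $b\delta-\ell>0$ we have $(a-b)\delta<\Phi(a)$, and so
\[
\delta<t,\qquad-t<-\Phi(0)\le\ell<b\delta<t .
\]
Such a point is within distance $t$ of both $Y$ and $P$, and its projection to $P$ is within distance $2t$ of $Y$. Choose $\mathbf x_0\in X$ at which $b\delta-\ell\ge0.999m$, and let $\mathbf x_1$ be its projection.

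In a chart as in the statement, let $\psi=bw-y_{n+1}$. Then $\psi\le m\sqrt{1-|y|^2}$ on $X$. The point $\mathbf x_0$ has $|y|\le3t\le\frac1{10}$, so $\psi(\mathbf x_0)\ge0.99m$. The set $Z=X\cap\{\psi\ge0.9m\}$ is compact, lies in $\{|y|\le\frac12,\ w\le t\}$, and projects into $D$. Let $\bar y$ maximize $\psi+\frac m{20}q$ on $Z$. Then $\psi(\bar y)\ge0.94m$, so $Z$ contains a neighborhood of $\bar y$ in $X$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th1.2}b]
Take $Y=\cC$. We first show that, in the situation of Lemma \ref{lem5.1},
\begin{equation}\label{eq5.2}
\Phi(b)\le C_1\sigma\,\omega_P^*(3t),\qquad C_1=C_1(n).
\end{equation}

Center the chart at $\mathbf x_1$. The set $D\subset S_{3t}^*$ is convex and contains $\{|y'|\le t/2\}$. By John's theorem there is an ellipsoid $E\subset D$, with semi-axes $r_i$, whose dilate by $n$ about its center contains $D$. In particular $nr_i\ge t/2$. Write this dilate as $\{q\le1\}$, where $q$ is quadratic with minimum zero. Then $|Dq|\le4/t$ on $D$, and $D^2q$ has eigenvalues $2/(nr_i)^2$.

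Let $\bar y$ be given by the lemma. Among the affine functions defining $w$, including zero, choose one, $p\cdot y-p_0$, which equals $w$ at $\bar y$. Then $|p_0|\le|p|/2+t$ and $|p|\le1+|p_0|$, so $|p|\le3$ and $b|p|\le\frac12$. The restriction of
\[
b(p\cdot y-p_0)-y_{n+1}+\frac m{20}q(y')
\]
to $X$ also has a local maximum at $\bar y$. The level set of this function through $\bar y$ is the graph of a quadratic $\phi$ with $|D\phi(\bar y')|\le2$ and $D^2\phi\ge\frac m{30}D^2q$. Near $\bar y$ the set $X$ lies above this graph. So $\bar y\in\Sigma$, and comparison with \eqref{eq2.2} gives
\[
\sigma\ge c\,n^{-2}m\,f(r_1^{-2},\dots,r_n^{-2}).
\]
This proves \eqref{eq5.2}.

Let $I=\int_0^1\omega_P^*(t)t^{-2}dt$. Since $S_t^*$ contains a hyperbolic ball of radius $t$ in $P$, we have $\omega_P^*(t)\ge t^2/4$ for $t\le1$, and $I\ge\frac14$. So if $c_n$ is small, \eqref{eq1.6} implies $\sigma\le\frac12$. Since $-\ell\le\delta$, Lemma \ref{lem2.1}(iv) then gives $\Phi(\frac16)\le2\sigma$. Put $a_0=\frac16$, $t_0=\frac1{30}$ and
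\begin{equation}\label{eq5.3}
t_j=2^{-j}t_0,\qquad a_{j+1}=a_j-\Phi(a_j)/t_j .
\end{equation}
If $a_1,\dots,a_N$ are positive, \eqref{eq5.2} and the monotonicity of $\omega_P^*$ give
\[
a_0-a_{N+1}\le60\sigma+C_1\sigma\sum_{j\ge0}\frac{\omega_P^*(3t_j)}{t_{j+1}}\le(240+12C_1)\,\sigma I .
\]
For small $c_n$ this is less than $\frac16$. By induction all the $a_j$ are positive. Hence $\Phi(0)\le\Phi(a_j)\le t_j/6\to0$, contrary to \eqref{eq5.1}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th1.4}]
By Proposition \ref{prop4.2}, only the last assertion remains. Suppose the integral is finite and $u$ is a solution over a $k$-pinched domain. We may assume $k\le\frac16$ and $\sigma\le\frac12$. By \eqref{eq4.2}, there are Klein coordinates in which $\cC$ contains the $y_1$-axis and lies in $\{y_{n+1}\ge k|\hat y|\}$. Take $P=\{y_{n+1}=0\}$ and $Y=\{\hat y=0\}$, so that $w=|\hat y|$. The half-spaces $\{k\theta\cdot\hat y\le y_{n+1}\}$, $|\theta|=1$, contain $\cC$. So Lemma \ref{lem2.1}(iv) gives
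\[
\Phi(k)\le\frac{\sigma\sqrt{1+k^2}}{\sqrt{1-\sigma^2}}\le2\sigma .
\]

Consider Lemma \ref{lem5.1} with $k/2\le b<a\le k$. The point of $Y$ nearest to $\mathbf x_1$ lies on the $y_1$-axis. Move it to the origin by a translation along that axis; this preserves $P$ and $Y$. Since $|\hat y|\le3t$ on $D$, we may take $q=y_1^2+|\hat y|^2/(18t^2)$. Near $\bar y$, the set $X$ lies above the graph of
\[
\phi=b|\hat y|+\frac m{20}q+\text{const},
\]
and it touches this graph at $\bar y$. As $\Sigma$ is smooth and $b>0$, we have $\hat y\ne0$ at $\bar y$. At that point $|\hat y|\le t$ and $|D\phi|\le1$. The eigenvalues of $D^2\phi$ are $m/10$, $m/(180t^2)$, and $n-2$ numbers not less than $b/t$. Put $s=m/(kt)\in(0,1)$. By \eqref{eq2.2},
\[
f(st,s/t,1/t,\dots,1/t)\le\gamma:=C\sigma/k ,
\]
with $C$ absolute. Define $\e_\gamma(t)$ in the same way as $\e(t)$, with the inequality $f\le1$ replaced by $f\le\gamma$. We have shown that
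\begin{equation}\label{eq5.4}
\Phi(b)\le kt\,\e_\gamma(t).
\end{equation}

Since $\int_0^1\e(t)\,dt/t<\infty$, there is $t_0\in(\frac1{60},\frac1{30})$ with $\sum_j\e(2^{-j}t_0)<\infty$. Use \eqref{eq5.3} with this $t_0$ and with $a_0=k$. If $a_1,\dots,a_N\ge k/2$, then \eqref{eq5.4} gives
\[
a_0-a_{N+1}\le120\sigma+2k\sum_{j\ge0}\e_\gamma(t_j).
\]
For $\gamma\le1$ we have $\e_\gamma\le\e$, and $\e_\gamma(t)\to0$ as $\gamma\to0$ for each $t$. By dominated convergence the right side is at most $k/2$ when $\sigma/k\le c(f)$. Then all $a_j\ge k/2$, and $\Phi(0)\le\Phi(a_j)\le kt_j\to0$, contrary to \eqref{eq5.1}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th1.5}]
Sufficiency follows from Propositions \ref{prop4.2} and \ref{prop4.3}. Necessity is the last assertion of Theorem \ref{th1.4}.
\end{proof}

\begin{example}\label{ex5.2}
Both outcomes occur between the two tests of Theorem \ref{th1.2}.

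For Gauss curvature with $n=2$, the domain $\Omega_k$ admits a solution for every $\sigma$. If $P$ is the unit hemisphere, however, $S_t$ lies within distance $Ct$ of a geodesic. So $\omega_P(t)\le Ct$, and \eqref{eq1.5} fails for small $\sigma$.

For $n\ge3$ let
\[
f=H_1\,g\Big(\frac{H_n}{H_1H_{n-1}}\Big),\qquad g(s)=\sqrt s\,\Big(1+\frac14\log\frac1s\Big).
\]
The argument of $g$ lies in $(0,1]$, where $g$ is concave, $g'>0$ and $g-sg'>0$. Since $H_n/H_{n-1}$ is increasing and concave, $f$ satisfies \eqref{eq1.2}--\eqref{eq1.4}. For $0<s,t\le1$,
\[
f(st,s/t,1/t,\dots,1/t)\asymp\sqrt s\,\log\frac2{st^2}.
\]
Thus $\e(t)\le C/\log^2(2/t)$, and $\Omega_k$ admits no solution for small $\sigma$. On the other hand, every $S_t^*$ contains the $t$-neighborhood in $P$ of a geodesic. Hence
\[
\omega_P^*(t)\ge\frac c{f(1,t^{-2},\dots,t^{-2})}\ge\frac{c't}{\log(2/t)},
\]
and the integral in \eqref{eq1.6} diverges for every support plane.
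\end{example}

\end{document}
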